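\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{pt}{Part}

\newcommand{\ex}{\mathbf{E}}
\newcommand{\pr}{\mathbf{Pr}}
\newcommand{\real}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\vol}{\mathsf{Vol}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}

\title{On the Connectivity of the Face Graphs of Random Geometric Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a conjecture of Iyer and Yogeshwaran: to first order, the $k$-faces of a random \v Cech or Vietoris--Rips complex become up-connected, or down-connected, when the corresponding isolated faces disappear. For up-connectivity we show that the two radii coincide exactly, and for the \v Cech complex we find the limiting probability in the critical window.
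\end{abstract}

\section{Introduction and known results on Random Geometric Complexes}\label{sec:intro}

Simplicial complexes built on random points extend random geometric graphs to higher dimensions, and they are much studied as null models in topological data analysis (see the survey~\cite{BK}). Such a complex can be connected in more than one sense. Besides the homological notion there is a combinatorial one, which asks whether any two faces of a given dimension are joined by a chain of neighbouring faces. This paper is about the combinatorial notion. We begin with the model and with what is known about it.

Fix integers $d\ge2$ and $k\ge1$. Let $\cP$ be a Poisson process of intensity $n$ on the unit torus $[0,1)^d$, and let $0<r\le1/8$. Write $B(x,r)$ for the closed ball of centre $x$ and radius $r$. A set $\sigma\subseteq\cP$ is a face of the \emph{\v Cech complex} if the balls $B(x,r)$, $x\in\sigma$, have a common point. It is a face of the \emph{Vietoris--Rips complex} (Rips complex for short) if these balls meet pairwise. A \emph{$k$-face} is a face with $k+1$ points.

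Each complex gives two graphs whose vertices are its $k$-faces. In the \emph{up graph}, two $k$-faces are adjacent if their union is a $(k+1)$-face. In the \emph{down graph}, they are adjacent if they share $k$ points. For $k=0$ the up graph would be the usual random geometric graph. The components of the Rips down graph are the clique communities of that graph, in the sense of~\cite{DPV}.

Limits are taken as $n\to\infty$, and a.a.s.\ means with probability tending to $1$. We write $\theta$ for the volume of the unit ball of $\real^d$.

For a face $\sigma$, let $Q(\sigma)$ be the set of positions $y$ such that $\sigma\cup\{y\}$ satisfies the condition defining a face. Thus
\[
Q(\sigma)=I(\sigma)+B(0,r),\quad\text{where}\quad I(\sigma)=\bigcap_{x\in\sigma}B(x,r),
\]
in the \v Cech case, and $Q(\sigma)=\bigcap_{x\in\sigma}B(x,2r)$ in the Rips case. Put $Q^*(\sigma)=Q(\sigma)$ for the up graphs and $Q^*(\sigma)=\bigcup_{x\in\sigma}Q(\sigma\setminus\{x\})$ for the down graphs. A $k$-face $\sigma$ is an isolated vertex exactly when $Q^*(\sigma)$ contains no point of $\cP\setminus\sigma$. For each of the four graphs, let $m$ be the infimum of $\vol(Q^*(\sigma))$ over all $(k+1)$-tuples in $\real^d$, repetitions allowed, which satisfy the face condition with $r=1$. Then $0<m\le2^d\theta$, and $m=\theta$ for the \v Cech up graph. The next statement is due to Iyer and Yogeshwaran (Theorems~1.1 and~1.3 of~\cite{IY}).

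\begin{prop}\label{prop:known}
Let $0<\epsilon<1$ be fixed, and consider any of the four graphs.
\begin{enumerate}
\item If $mnr^d=(1-\epsilon)\log n$, then a.a.s.\ there is an isolated vertex.
\item If $mnr^d=(1+\epsilon)\log n$, then for each fixed $\ell\ge1$, a.a.s.\ no component has exactly $\ell$ vertices.
\end{enumerate}
\end{prop}

Proposition~\ref{prop:known} does not give connectivity, since it says nothing about components whose size grows with $n$. Iyer and Yogeshwaran conjectured that in all four graphs the disappearance of isolated vertices is sufficient for connectivity, at least to first order in $r$ (see the discussion after Theorem~1.3 of~\cite{IY}). They also conjectured that the isolated vertices of the \v Cech up graph disappear at $\theta nr^d=\log n+(k-2)\log\log n$, and they verified this for the expected number when $k=1$. Bobrowski~\cite{Bobrowski} later settled homological connectivity for the \v Cech complex. He left open the study of all isolated faces and of their relation to the connectivity of these graphs. For $k=0$, the coincidence of the two radii is a theorem of Penrose~\cite{Penrose97}.

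We prove the first conjecture for all four graphs, and for the two up graphs we prove its exact form. We also prove the second conjecture for $k<d$, with a Poisson limit, and we show that for $k\ge d$ the coefficient is $k-1$ instead of $k-2$.

The exact results rest on an idea of D\'iaz, Mitsche and P\'erez-Gim\'enez~\cite{DMP}. They describe a small component of a random geometric graph by its leftmost vertex and by the distance $t$ to the vertex farthest from it. The empty region around the component exceeds its least possible area by an amount linear in $t$. This forces $t$ to be of order $r/\log n$, and so each additional vertex costs a power of $\log n$. (A related compression effect was found by Alexander~\cite{Alexander}; see also~\cite{PY}.) For the \v Cech complex we apply this argument to the components of the region covered by at least $k+1$ balls. For the Rips complex we apply it to each facet of $Q(\sigma)$, which spares us from finding the configurations that attain $m$. Large components are excluded by a tessellation into dense and sparse cells, a standard tool~\cite{Penrose03,BBKMW}.

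\section{Definitions and statements of the results}

Our first theorem, proved in Section~\ref{sec:coarse}, is the first conjecture.

\begin{thm}\label{thm:coarse}
Let $0<\epsilon<1$ be fixed, and consider any of the four graphs.
\begin{enumerate}
\item A.a.s.\ the graph is connected for all $r\le1/8$ with $mnr^d\ge(1+\epsilon)\log n$.
\item If $nr^d\ge1$ and $mnr^d\le(1-\epsilon)\log n$, then a.a.s.\ the graph has at least two isolated vertices.
\end{enumerate}
\end{thm}

The next theorem needs some notation. We measure sets of tuples modulo translation: one point is placed at the origin, and $d\sigma$ is Lebesgue measure on the others. Given a $(k+1)$-tuple $\sigma$, let $c_\sigma$ and $R_\sigma$ be the centre and the radius of its smallest enclosing ball, and let $S_\sigma$ be the set of points of $\sigma$ on the boundary of that ball. We always have $c_\sigma\in\conv S_\sigma$. A minimal subset of $S_\sigma$ with $c_\sigma$ in its convex hull determines the ball, and for almost every $\sigma$ no further point lies on the boundary. So for almost every $\sigma$, the set $\conv S_\sigma$ is a simplex with $c_\sigma$ in its relative interior.

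If $k<d$, put $a=2$, and let $K_\sigma$ be the unit ball of the linear subspace orthogonal to $\aff S_\sigma$. If $k\ge d$, put $a=1$, and for $|S_\sigma|=d+1$ let $K_\sigma$ be the simplex
\[
\{v\in\real^d:\ v\cdot(x-c_\sigma)\ge-R_\sigma\text{ for all }x\in S_\sigma\}.
\]
For a compact convex set $K$, let $b(K)$ be the integral of its support function over the unit sphere. Define
\[
A=\frac{dk}{(k+1)!}\int_{R_\sigma\le1}b(K_\sigma)^{-a}\,d\sigma,
\]
where for $k\ge d$ the integral is restricted to $|S_\sigma|=d+1$. Every $K_\sigma$ contains a segment of length $2$, so $0<A<\infty$. For example, $A=\pi/4$ when $d=2$ and $k=1$.

\begin{thm}\label{thm:cech}
Consider the \v Cech up graph. Assume that $nr^d\ge1$, and write
\[
\theta nr^d=\log n+(k-a)\log\log n+x_n .
\]
\begin{enumerate}
\item If $x_n\to\infty$, then a.a.s.\ the graph is connected.
\item If $x_n\to x\in\real$, then a.a.s.\ exactly one component has more than one vertex, and the number of isolated vertices is asymptotically Poisson with mean $A\theta^{a-k}e^{-x}$. In particular, the probability of connectivity tends to $\exp(-A\theta^{a-k}e^{-x})$.
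\item If $x_n\to-\infty$, then a.a.s.\ there are at least two isolated vertices.
\end{enumerate}
\end{thm}

Theorem~\ref{thm:cech} is proved in Section~\ref{sec:cech}. In Section~\ref{sec:rips} we treat the Rips complex, and obtain the exact form of the first conjecture for both up graphs.

\begin{thm}\label{thm:exact}
Consider the up graph of either complex, and let $r=r(n)\le1/8$ satisfy $nr^d\ge1$. Then a.a.s.\ the graph is connected if and only if it has no isolated vertex.
\end{thm}

For the down graphs we prove only Theorem~\ref{thm:coarse}. We do not know whether Theorem~\ref{thm:exact} holds for them in general.

Now keep $\cP$ fixed and let $r$ grow. New faces keep appearing, so a connected graph can become disconnected again. Let $r_c$ be the supremum of the radii $r\le1/8$ at which the graph is disconnected, and let $r_i$ be the supremum of those at which it has an isolated vertex.

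\begin{cor}\label{cor:hitting}
For the up graph of either complex, a.a.s.\ $r_c=r_i$. For the \v Cech complex, $\theta nr_c^d-\log n-(k-1)\log\log n$ is bounded in probability.
\end{cor}

Thus for $k<d$ the \v Cech up graph is disconnected for the last time about $\log\log n$ beyond the window of Theorem~\ref{thm:cech}, on the scale of $\theta nr^d$. For $k=1$ this gap was observed in~\cite{IY} for the expected numbers of isolated faces. Section~\ref{sec:corollary} contains the proof of the corollary.

\section{Proof of Theorem~\ref{thm:coarse}}\label{sec:coarse}

In all the proofs we dilate the torus by $1/r$. The radius becomes $1$, the intensity becomes $\lambda=nr^d$, and the torus has volume $n/\lambda$. Other radii are denoted by $s$ and measured in these units, and they never exceed $1/(8r)$. Every face can then be regarded as a subset of $\real^d$. The letters $C$ and $\gamma$ denote positive constants which may change from line to line.

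We shall often use two facts. The $k$-faces contained in a common face lie in one component of the up graph. Also, every edge of the up graph is an edge of the down graph.

Given a small constant $\alpha>0$, divide the torus into equal cubic cells of side between $\alpha/2$ and $\alpha$. A cell is \emph{dense} if it contains at least $k+1$ points of $\cP$, and \emph{sparse} otherwise. Two dense cells are \emph{linked} if their centres are at distance at most $2-\alpha\sqrt d$. The union of two linked cells lies in a unit ball, so its points form a face of both complexes.

\begin{lem}\label{lem:cells}
Let $0<\beta<2^d\theta$ and $\epsilon>0$ be fixed, and let $\alpha$ be sufficiently small. Assume that $r=o(1)$ and $\beta\lambda\ge(1+\epsilon)\log n$. Then a.a.s.\ the following hold.
\begin{enumerate}
\item The sparse cells meeting any ball of radius $16$ have total volume less than $\beta$.
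\item The dense cells and their links form a connected graph.
\end{enumerate}
\end{lem}

\begin{proof}
Put $N=\lceil\beta(2/\alpha)^d\rceil$. A \emph{window} is a cube made of cells, of one fixed side between $4N^d+40$ and $4N^d+41$. There are $O(n/\lambda)$ windows, and each has $O(1)$ sets of cells. A given such set of volume at least $\beta$ consists of sparse cells with probability at most $\lambda^{O(1)}e^{-\beta\lambda}=o(1/n)$. Hence a.a.s.\ the sparse cells of every window have total volume less than $\beta$, and so there are at most $N$ of them. This gives~(1), and we show that it also implies~(2).

Suppose that a component of the graph of dense cells has at most $N^d$ cells. Let $z$ and $z'$ be the centres of a leftmost and a rightmost cell of it, with respect to the first coordinate. Consider the open half-ball of radius $2-\alpha\sqrt d$ to the left of $z$, and the one to the right of $z'$. Every cell with its centre in one of them is sparse. These cells lie in one window and have total volume $2^d\theta-O(\alpha)>\beta$, a contradiction.

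A \emph{layer} of a window is the set of its cells with one coordinate prescribed, and a layer is \emph{full} if all its cells are dense. In each direction at most $N$ layers are not full. Cells sharing a facet are linked if they are dense, and layers of different directions meet. As $d\ge2$, the full layers of a window therefore lie in one component. Two windows which differ by a shift of one cell share a full layer. So the full layers of all windows lie in the same component.

Finally, at most $N^d$ cells of a window lie in no full layer. Every component has more than $N^d$ cells, and by exploring it from any cell we find $N^d+1$ of them inside one window. Hence every component meets a full layer.
\end{proof}

When the conclusions of the lemma hold, the $k$-faces contained in single cells all belong to one component, at every radius $s\ge1$ and in each of the four graphs. We call it the \emph{main} component. It has more than one vertex.

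\begin{proof}[Proof of Theorem~\ref{thm:coarse}]
For the first statement, choose $r$ with $m\lambda=(1+\epsilon)\log n$, and apply Lemma~\ref{lem:cells} with $\beta=m/(1+\epsilon/2)$ and a smaller $\epsilon$. Let $\sigma$ be a $k$-face at a radius $s\ge1$. Say that a cell $D$ \emph{extends} a face $\tau$ if the set $\tau\cup D$ lies in a ball of radius $s$ (\v Cech case), or has diameter at most $2s$ (Rips case).

Suppose that $s\le4$. In the Rips case every cell contained in $Q(\tau)$ extends $\tau$. In the \v Cech case every cell meeting $I(\tau)+B(0,s-\alpha\sqrt d)$ does. In both cases these cells cover the convex set $Q(\tau)$, except for points within $\alpha\sqrt d$ of its boundary, which have volume $O(\alpha)$. Now $\vol(Q^*(\sigma))\ge m>\beta$. So for small $\alpha$, Lemma~\ref{lem:cells}(1) gives a dense cell which extends $\sigma$ for the up graph, or extends some $\sigma\setminus\{x\}$ for the down graph.

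If $s>4$, all cells inside a suitable ball of radius $2$ extend $\sigma$. In the \v Cech case we centre the ball in $I(\sigma)$. In the Rips case we centre it at $c_\sigma$, and use Jung's inequality $R_\sigma\le\sqrt2\,s$. One of these cells is dense, since $\beta<2^d\theta$.

If a dense cell $D$ extends $\sigma$, then $\sigma\cup(\cP\cap D)$ is a face, and $\sigma$ is in the main component. If $D$ extends $\tau=\sigma\setminus\{x\}$, choose $y\in(\cP\cap D)\setminus\tau$. Then $\tau\cup\{y\}$ is in the main component, and it is equal or adjacent to $\sigma$ in the down graph. This proves the first statement.

For the second, choose a tuple $\sigma$ with $\vol(Q^*(\sigma))<(1+\epsilon/2)m$, and a bounded open set $U\supseteq Q^*(\sigma)$ obeying the same bound. By compactness, $Q^*(\sigma')\subseteq U$ for every face $\sigma'$ close enough to $\sigma$. After shrinking and perturbing $\sigma$ slightly, we find disjoint balls $D_0,\dots,D_k\subseteq U$ such that any choice of one point from each is such a face. The probability that $U$ contains one point in each $D_i$ and no other point is
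\[
\Theta\bigl(\lambda^{k+1}e^{-\lambda\vol(U)}\bigr)=\Omega(n^{-1+\epsilon/2}).
\]
This event produces an isolated vertex. The torus holds $\Omega(n/\log n)$ disjoint translates of $U$, and the corresponding events are independent. Hence a.a.s.\ at least two of them occur.
\end{proof}

\section{Proof of Theorem~\ref{thm:cech}}\label{sec:cech}

By Theorem~\ref{thm:coarse}, after passing to subsequences we may assume that $\theta\lambda\sim\log n$. We do so in the whole section, and put
\[
\mu=n\lambda^{k-a}e^{-\theta\lambda}\sim\theta^{a-k}e^{-x_n}.
\]
The theorem will be deduced from four lemmas. Expectations are computed by the Mecke formula. It says that the expected number of $j$-subsets of $\cP$ with a local, translation-invariant property is $n\lambda^{j-1}/j!$ times the integral, over $j$-tuples modulo translation, of the probability that the property holds when the tuple is added to $\cP$. We also use the linear bound
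\begin{equation}\label{eq:linear}
\vol\bigl(B(z,1)\cup B(z',1)\bigr)\ge\theta+\gamma\min(|z-z'|,2).
\end{equation}

Let $V_s$ be the set of points which lie in at least $k+1$ of the balls $B(x,s)$, $x\in\cP$. It is the union of the compact convex sets $I(\sigma)$ over the $k$-faces at radius $s$. Adjacent faces give intersecting sets. Conversely, if $I(\sigma)$ meets $I(\tau)$, then $\sigma\cup\tau$ is a face. Hence the components of the up graph correspond to those of $V_s$, and we identify them. (This correspondence is known in density-based clustering~\cite{HAZ}.)

\begin{lem}\label{lem:small}
Let $0<\delta<1$ be fixed. A.a.s., for all $s\ge1$, the main component is the only component of $V_s$ with diameter greater than $\delta$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:cells} with $\beta=\theta+\gamma\delta/2$, where $\gamma$ is as in~\eqref{eq:linear}. The main component comes within bounded distance of every point of the torus, so it has large diameter. Suppose that another component has diameter greater than $\delta$. Being connected, it contains points $z,z'$ at distance exactly $\delta$. Every cell contained in $B(z,1)$ or in $B(z',1)$ is sparse, as otherwise $z$ or $z'$ would be in the main component. These cells have total volume at least $\theta+\gamma\delta-O(\alpha)>\beta$, a contradiction.
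\end{proof}

Let $0<\eta<1$. We call a $(k+1)$-tuple $\sigma$ \emph{clean} if
\begin{itemize}
\item the points of $\sigma\setminus S_\sigma$ are within distance $(1-\eta)R_\sigma$ of $c_\sigma$, and
\item $S_\sigma$ is affinely independent, and $\conv S_\sigma\supseteq B(c_\sigma,\eta R_\sigma)\cap\aff S_\sigma$.
\end{itemize}
For $k<d$ every clean tuple is called \emph{regular}. For $k\ge d$, a tuple is regular if it is clean and $|S_\sigma|=d+1$. Both notions are invariant under dilations. For a class $\mathcal A$ with this invariance,
\begin{equation}\label{eq:scaling}
\text{the measure of }\{\sigma\in\mathcal A:\ R_\sigma\le R\}\text{ is }\nu(\mathcal A)R^{dk},
\end{equation}
where $\nu(\mathcal A)<\infty$ denotes the value at $R=1$. Let $\nu_\eta$ be the value of $\nu$ on the tuples which are not clean. Almost every tuple is clean for small enough $\eta$, so $\nu_\eta\to0$ as $\eta\to0$.

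We need lower bounds on the size of $I(\sigma)$ for a face at radius $1$. First, $I(\sigma)\supseteq B(c_\sigma,1-R_\sigma)$. If $k<d$, then $I(\sigma)$ also contains a segment centred at $c_\sigma$, orthogonal to $\aff\sigma$, of half-length $(1-R_\sigma^2)^{1/2}$. Thus
\begin{equation}\label{eq:diam}
\diam I(\sigma)\ge2(1-R_\sigma)^{1/a}.
\end{equation}
By moving orthogonally to $\aff S_\sigma$ instead, we get for every $k$
\begin{equation}\label{eq:diam2}
\diam I(\sigma)\ge2\min\bigl(\eta,(1-R_\sigma)^{1/2}\bigr)\quad\text{if $\sigma$ is clean and }|S_\sigma|\le d.
\end{equation}

\begin{lem}\label{lem:clean}
If a component of $V_1$ has diameter at most $\eta/8$ and contains a clean face, then that face is isolated.
\end{lem}

\begin{proof}
Let $\sigma$ be the face. Put $c_\sigma$ at the origin, and write $S=S_\sigma$ and $R=R_\sigma$. By~\eqref{eq:diam}, $R\ge1/2$. Suppose that $\sigma\cup\{y\}$ is a face for some $y\in\cP\setminus\sigma$, and take $p\in I(\sigma)\cap B(y,1)$. Since $0\in I(\sigma)$, we have $|p|\le\eta/8$.

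Write $y=y'+y''$, with $y'$ in the span of $S$ and $y''$ orthogonal to it. The cones over the facets of $\conv S$ cover this span. So for some $x\in S$, the vector $y'$ is a non-negative combination of $S\setminus\{x\}$, and its coefficients sum to at least $|y'|/R$. Let $e$ be the outer unit normal, within the span, of the facet opposite to $x$. Then $e\cdot w\ge\eta R$ for $w\in S\setminus\{x\}$, and hence $e\cdot y'\ge\eta|y'|$. Put $v=e+y''/|y''|$, omitting the second term if $y''=0$. Then $1\le|v|\le\sqrt2$,
\[
v\cdot y\ge\eta|y|,\qquad\text{and}\qquad v\cdot w\ge\eta/2\quad\text{for }w\in S\setminus\{x\}.
\]

Let $\tau=(\sigma\setminus\{x\})\cup\{y\}$ and $p'=p+\eta v/4$. We claim that $p'\in I(\tau)$. If $w\in S\setminus\{x\}$, or if $w=y$ and $|y|\ge1/2$, then
\[
|p'-w|^2\le|p-w|^2+\frac\eta2\Bigl(\frac{\sqrt2\,\eta}8-\frac\eta2\Bigr)+\frac{\eta^2}8\le1 .
\]
Every other $w\in\tau$ has $|w|\le\max(1-\eta,1/2)$, and $|p'|<\eta/2$, so again $|p'-w|\le1$. Thus $I(\tau)$ contains $p$ and $p'$, which are at distance at least $\eta/4$. As $\tau$ is adjacent to $\sigma$, this contradicts the bound on the diameter.
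\end{proof}

The next lemma is where we use the leftmost and farthest points, as in~\cite{DMP}.

\begin{lem}\label{lem:irregular}
Let $Y_\eta$ be the number of components of $V_1$ which have diameter at most $1/2$ and contain no regular face. Then $\ex Y_\eta\le(C\nu_\eta+o(1))\mu$, where $C$ does not depend on $\eta$.
\end{lem}

\begin{proof}
Cover $\real^d$ by finitely many cones $H_1,\dots,H_M$ with apex $0$, each with non-empty interior and angular diameter at most $\pi/4$. For a point $z$, let $T(z)$ be the supremum of those $t\in[0,1/2]$ for which one of the sets
\begin{equation}\label{eq:sector}
z+\{h\in H_l:\ 1<|h|\le1+t/4\}
\end{equation}
contains at most $k$ points of $\cP$. These sets have volume $\Omega(t)$, so $\pr(T(z)>t)\le Ce^{-\gamma\lambda t}$. Hence $\ex T(z)^j=O(\lambda^{-j})$ for fixed $j$. Note that $T(z)$ does not depend on the points in $B(z,1)$.

Let $\Gamma$ be a component of diameter at most $1/2$. Let $z$ be a leftmost point of $\Gamma$, let $z'$ be a point of $\Gamma$ farthest from $z$, and put $t=|z'-z|$. Neither point is interior to $\Gamma$, so the open unit ball about each contains at most $k$ points of $\cP$. Suppose that $t>0$ and $z'-z\in H_l$. Then the set~\eqref{eq:sector} lies in the open unit ball about $z'$, because $(1+t/4)^2-\sqrt2\,t+t^2<1$. Therefore $\Gamma\subseteq B(z,T(z))$.

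Choose a $k$-face $\sigma\subseteq B(z,1)$ which contains all points of $\cP$ in the interior of this ball. Then $z\in I(\sigma)\subseteq\Gamma$, so $z$ is the leftmost point of $I(\sigma)$, which is unique by strict convexity. We have found in $\Gamma$ a face $\sigma$ such that, for a point $z$ determined by $\sigma$,
\begin{itemize}
\item the open unit ball about $z$ contains no point of $\cP\setminus\sigma$, and
\item $\diam I(\sigma)\le2T(z)$.
\end{itemize}
For a given $\sigma$ these two events are independent. Let $F(t)$ be the measure of the faces $\sigma$ which are not regular and have $\diam I(\sigma)\le t$. We obtain
\[
\ex Y_\eta\le n\lambda^ke^{-\theta\lambda}\,\ex F(2T(0)).
\]
By~\eqref{eq:scaling} and~\eqref{eq:diam}, the faces which are not clean contribute at most $C\nu_\eta t^a$ to $F(t)$. Clean faces which are not regular exist only when $a=1$. By~\eqref{eq:diam2} they contribute $O(t^2)$, with a constant depending on $\eta$. The moment bounds for $T(0)$ complete the proof.
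\end{proof}

Let $J_\eta$ be the number of regular isolated faces. Define $A_\eta$ like $A$, but integrating over regular tuples only. Then $A_\eta\to A$ as $\eta\to0$. We take $\eta$ small enough that $A_\eta>0$.

\begin{lem}\label{lem:poisson}
If $\mu\to\mu_0<\infty$, then $J_\eta$ is asymptotically Poisson with mean $A_\eta\mu_0$. If $\mu\to\infty$, then $J_\eta\to\infty$ in probability.
\end{lem}

\begin{proof}
Constants in this proof may depend on $\eta$.

\begin{pt}
We show that $\ex J_\eta\sim A_\eta\mu$. Write a regular face as $R\omega$, where $c_\omega=0$ and $R_\omega=1$. By~\eqref{eq:scaling},
\[
\ex J_\eta=\frac{dk}{(k+1)!}\,n\lambda^k\int_{\rm regular}\int_0^1R^{dk-1}e^{-\lambda\vol(Q(R\omega))}\,dR\,\nu(d\omega).
\]
Fix $\omega$, and let $\varepsilon=1-R\to0$. A point $v\in I(R\omega)$ satisfies
\begin{equation}\label{eq:walls}
|v|^2-2R\,v\cdot w\le1-R^2\qquad\text{for all }w\in S_\omega .
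\end{equation}
Since $0\in\conv S_\omega$, this gives $|v|^2\le1-R^2$. So for small $\varepsilon$ the points outside $S_\omega$ impose no further condition, and~\eqref{eq:walls} describes $I(R\omega)$. It also gives $v\cdot w\ge-\varepsilon/R$ for $w\in S_\omega$. As $\omega$ is clean, the projection of $v$ on the span of $S_\omega$ has length $O(\varepsilon)$. It follows, both for $a=1$ and for $a=2$, that $I(R\omega)/(a\varepsilon)^{1/a}$ tends to $K_\omega$ in the Hausdorff metric.

Steiner's formula gives $\vol(K+B(0,1))=\theta+b(K)+O((\diam K)^2)$ for small convex sets $K$. Substitute $(a\varepsilon)^{1/a}=y/\lambda$. For fixed $y$,
\[
\lambda\bigl(\vol(Q(R\omega))-\theta\bigr)\to y\,b(K_\omega),
\]
and the left side is at least $\gamma y$ by~\eqref{eq:linear} and~\eqref{eq:diam}. Moreover $d\varepsilon=\lambda^{-a}y^{a-1}dy$, and $\int_0^\infty y^{a-1}e^{-by}dy=b^{-a}$. The claim follows by dominated convergence.
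\end{pt}

\begin{pt}
Let $\Pi$ be the expected number of ordered pairs $\sigma\ne\tau$ of regular isolated faces with $t=|c_\sigma-c_\tau|\le6+4\sqrt d$. We show that $\Pi=o(\mu)$. For such a pair, $\cP\cap B(c_\sigma,1)=\sigma$ and $\cP\cap B(c_\tau,1)=\tau$. By~\eqref{eq:linear}, the pairs with $t>\eta/8$ contribute $O(n\lambda^{2k+1}e^{-(\theta+\gamma)\lambda})=o(\mu)$. Assume now that $t\le\eta/8$.

If $k\ge d$, there is no such pair. To see this, suppose that $R_\sigma\le R_\tau$. A point of $\sigma\setminus\tau$ lies outside $B(c_\tau,1)$, so $R_\sigma>1-t$. Each $x\in S_\sigma$ thus has $|x-c_\tau|>1-2t>1-\eta$. Hence $x$ is either in $S_\tau$ or outside $\tau$, and in both cases $|x-c_\tau|\ge|x-c_\sigma|$. So $S_\sigma$ lies on one side of the bisector of the distinct points $c_\sigma$ and $c_\tau$. This hyperplane is at distance $t/2<\eta R_\sigma$ from $c_\sigma$, whereas $\conv S_\sigma\supseteq B(c_\sigma,\eta R_\sigma)$, a contradiction.

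If $k<d$, put $j=|\tau\setminus\sigma|\ge1$. We bound the measure of the pairs with $\max(t,\diam I(\sigma))\le u$. By~\eqref{eq:scaling} and~\eqref{eq:diam}, the choices of $\sigma$ have measure $O(u^2)$. Each point $y\in\tau\setminus\sigma$ lies in the shell $1<|y-c_\sigma|\le1+u$, of volume $O(u)$. Choose all points of $\tau$ but one such $y$. Since $|y-c_\tau|>1-t$, we have $y\in S_\tau$. Its barycentric weight in $c_\tau$ is at least $\eta/2$, because $\tau$ is clean. As $k<d$, some hyperplane contains $c_\sigma$ and $\tau\setminus\{y\}$. The point $c_\tau$ is within $u$ of this hyperplane, so $y$ is within $2u/\eta$ of it. This confines $y$ to a part of the shell of volume $O(u^2)$.

The total measure is therefore $O(u^{j+3})$. We group the pairs according to the interval $((i-1)/\lambda,i/\lambda]$ containing $\max(t,\diam I(\sigma))$. By~\eqref{eq:linear}, the empty region $Q(\sigma)\cup B(c_\tau,1)$ then has volume at least $\theta+\gamma(i-1)/\lambda$. The contribution to $\Pi$ is at most
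\[
C\sum_{j=1}^{k+1}n\lambda^{k+j}e^{-\theta\lambda}\sum_{i\ge1}(i/\lambda)^{j+3}e^{-\gamma(i-1)}=O(\mu/\lambda).
\]
\end{pt}

\begin{pt}
Divide the torus into equal cubes of side between $1$ and $2$. Let $\xi_i$ indicate that the $i$th cube contains $c_\sigma$ for some regular isolated face $\sigma$, and put $Z=\sum_i\xi_i$. Then $Z\le J_\eta$ and $\ex(J_\eta-Z)\le\Pi$. Each $\xi_i$ depends only on the points within distance $3$ of its cube. So we get a dependency graph by writing $i\sim j$ for distinct cubes at distance at most $6$. By the Chen--Stein bound (Theorem~2.1 of~\cite{Penrose03}), the total variation distance between $Z$ and a Poisson variable of the same mean is at most
\[
\frac1{\ex Z}\sum_i\Bigl((\ex\xi_i)^2+\sum_{j\sim i}\bigl(\ex\xi_i\,\ex\xi_j+\ex(\xi_i\xi_j)\bigr)\Bigr)=O\Bigl(\frac{\mu\lambda}n+\frac\Pi\mu\Bigr)=o(1).
\]
Since $\ex Z\sim A_\eta\mu$, both statements follow.\qedhere
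\end{pt}
\end{proof}

We can now deduce Theorem~\ref{thm:cech}. If $x_n\to-\infty$, then $\mu\to\infty$, and Lemma~\ref{lem:poisson} gives the third statement. Otherwise $\mu$ has a finite limit $\mu_0$. By Lemma~\ref{lem:small} with $\delta=\eta/8$ and Lemma~\ref{lem:clean}, a.a.s.\ every component other than the main one is either a regular isolated face or counted by $Y_\eta$. By Lemma~\ref{lem:irregular},
\begin{equation}\label{eq:allregular}
\pr(\text{all non-main components are regular isolated faces})\ge1-C\nu_\eta\mu_0-o(1).
\end{equation}
We apply Lemma~\ref{lem:poisson} and let $\eta\to0$. This gives the second statement, and also the first, where $\mu_0=0$.

\section{Proof of Theorem~\ref{thm:exact}}\label{sec:rips}

For the \v Cech complex the result follows from Theorem~\ref{thm:cech}, by passing to subsequences along which $x_n$ converges in $[-\infty,\infty]$. We turn to the Rips complex. By Theorem~\ref{thm:coarse} we may assume that $m\lambda\sim\log n$.

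At radius $1$ we have $Q(\sigma)=\bigcap_{x\in\sigma}B(x,2)$. If $\diam\sigma\le2$, this is a convex body, and it contains a ball of radius $1/2$ by Jung's inequality. Its volume is continuous in $\sigma$, so the infimum $m$ is attained. Also $m<2^d\theta$, since $k\ge1$.

Call a point $z$ \emph{essential} for the body $Q(\sigma)$ if its boundary contains a relatively open piece of the sphere $\partial B(z,2)$. The essential points belong to $\sigma$, and they form a set $Z$ with $Q(Z)=Q(\sigma)$. Indeed, almost every ray from an interior point leaves $Q(\sigma)$ through just one of the distinct spheres, and the centre of that sphere is essential. Let $\zeta$ be the least number of essential points among the $(k+1)$-tuples which attain $m$, and put
\[
\mu'=n\lambda^{k-d(\zeta-1)}e^{-m\lambda}.
\]
We do not need to know $\zeta$, because the same value appears in our lower and upper bounds.

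\begin{lem}\label{lem:ripslower}
If $\mu'\to\infty$, then a.a.s.\ there are at least two isolated vertices.
\end{lem}

\begin{proof}
Let $Z$ be the essential set of a minimizer, with $|Z|=\zeta$ and $0\in Z$. For $z\in Z$ put $D_z=B((1-1/\lambda)z,1/\lambda)$. Fix a ball $D$ of radius at most $1$ in the interior of $Q(Z)$ and disjoint from $Z$. Put $U=\bigcap_{z\in Z}B(z,2+3/\lambda)$, so that $\vol(U)=m+O(1/\lambda)$. For large $n$, one point from each $D_z$ and $k+1-\zeta$ points from $D$ always form a face $\sigma$ with $\sigma\subseteq Q(\sigma)\subseteq U$.

Let $\cE_v$ be the event that $U+v$ contains exactly one point in each $D_z+v$, exactly $k+1-\zeta$ points in $D+v$, and no other point. This event produces an isolated vertex, and
\[
\pr(\cE_v)=\Theta(\lambda^{k+1-d\zeta}e^{-m\lambda}).
\]
Let $X$ count the events $\cE_v$ which occur as $v$ runs over a grid of mesh $1/\lambda$ in a unit cube. For two grid points $v,v'$, the set $(U+v')\setminus(U+v)$ has volume at least $\gamma|v-v'|$, because $U$ is convex and contains a ball of radius $1/2$. The event $\cE_{v'}$ allows at most $k+1$ points in this set. Hence $\pr(\cE_{v'}\mid\cE_v)\le Ce^{-\gamma\lambda|v-v'|}$. Summing over $v'$ gives $\ex X^2=O(\ex X)$, and so
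\[
\pr(X>0)\ge\frac{(\ex X)^2}{\ex X^2}=\Omega(\lambda^{d+k+1-d\zeta}e^{-m\lambda}).
\]
We repeat this in $\Theta(n/\lambda)$ unit cubes, far enough apart to be independent. The number of successful cubes is binomial with mean $\Omega(\mu')$.
\end{proof}

Next we consider larger faces. Fix $i\ge1$, and let $\rho$ be a tuple of $k+1+i$ points with diameter at most $2$. Let $W(\rho)$ be the set of points which lie in all but at most $i$ of the balls $B(x,2)$, $x\in\rho$. It is the union of the sets $Q(\sigma)$ over the $(k+1)$-subtuples $\sigma$ of $\rho$. Define the \emph{excess} $u(\rho)=\vol(W(\rho))-m\ge0$. Each set $W(\rho)\setminus Q(\sigma)$ has volume at most $u(\rho)$, and these sets cover $W(\rho)\setminus Q(\rho)$. Therefore
\begin{equation}\label{eq:gap}
\vol\bigl(W(\rho)\setminus Q(\rho)\bigr)\le Cu(\rho).
\end{equation}

\begin{lem}\label{lem:clusters}
The tuples $\rho$ with $u(\rho)\le t$ have measure $O(t^{d\zeta i})$.
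\end{lem}

\begin{proof}
We show that if $u(\rho)$ is small enough, then $\rho$ contains $\zeta$ disjoint subtuples of $i+1$ points, each of diameter at most $Cu(\rho)$. This suffices, since then $\zeta i$ of the points are confined to balls of radius $Ct$ around other points. The function $u$ is continuous, and the space of tuples modulo translation is compact. So it is enough to prove the claim near each tuple $\rho_0$ with $u(\rho_0)=0$, with constants depending on $\rho_0$.

By~\eqref{eq:gap}, $Q(\rho_0)$ has volume $m$ and equals $Q(\sigma)$ for every $(k+1)$-subtuple $\sigma$ of $\rho_0$. Hence it has at least $\zeta$ essential points. Let $z$ be one of them. For $\rho$ near $\rho_0$, let $\rho_z$ consist of the entries of $\rho$ whose position in $\rho_0$ is $z$. These subtuples are disjoint for different $z$, so it remains to find one cluster inside $\rho_z$.

Since $z$ is essential, there are a cap $\Sigma$ of the unit sphere and a number $\kappa>0$ such that, for all $\rho$ near $\rho_0$, the region
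\[
\{z+ye:\ e\in\Sigma,\ |y-2|\le\kappa\}
\]
lies in every ball $B(x,2)$ with $x\in\rho\setminus\rho_z$. For $x\in\rho_z$, let $f_x(e)$ be the value of $y$ at which the ray $z+ye$ leaves $B(x,2)$. We may assume that $|f_x(e)-2|<\kappa/2$. A point $z+ye$ of the region lies in $W(\rho)\setminus Q(\rho)$ exactly when the number of $x\in\rho_z$ with $f_x(e)<y$ is between $1$ and $i$. Taking $\rho=\rho_0$, we see from~\eqref{eq:gap} that $\rho_z$ has at least $i+1$ entries. Write $f_{(1)}(e)\le f_{(2)}(e)\le\cdots$ for the values $f_x(e)$ in increasing order. Then~\eqref{eq:gap} gives
\[
\int_\Sigma\bigl(f_{(i+1)}(e)-f_{(1)}(e)\bigr)\,de\le Cu(\rho).
\]

There are boundedly many orderings. So on some set $\Sigma'\subseteq\Sigma$ of measure at least $\gamma$, the $i+1$ smallest values come from the same $i+1$ entries. Let $x,x'$ be two of these entries. The function $x\mapsto f_x(e)$ is smooth, with gradient $e$ at $x=z$. Hence, uniformly in $e$,
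\[
f_x(e)-f_{x'}(e)=(x-x')\cdot e+o(|x-x'|)\qquad\text{as }\rho\to\rho_0 .
\]
Also $\int_{\Sigma'}|h\cdot e|\,de\ge\gamma|h|$ for every vector $h$, since a sufficiently thin band around a great sphere contains at most half of $\Sigma'$. For $\rho$ near enough to $\rho_0$ we conclude that $|x-x'|\le Cu(\rho)$.
\end{proof}

\begin{lem}\label{lem:ripsupper}
If $\mu'\le\sqrt\lambda$, then a.a.s., for all $s\ge1$, every component other than the main one is an isolated vertex.
\end{lem}

\begin{proof}
Theorem~\ref{thm:coarse} covers $s\ge2$. Apply Lemma~\ref{lem:cells} with a fixed $\beta\in(m,2^d\theta)$. We write $Q_s$ and $W_s$ for the sets defined with balls of radius $2s$.

Suppose that at some radius $s\in[1,2]$ a non-main component has an edge. Extend the corresponding $(k+1)$-face to a maximal face $\rho$, with $k+1+i$ points. Let $\sigma\subseteq\rho$ be a $k$-face. Then $Q_s(\sigma)$ contains at most $k$ points of $\cP$ from each cell, since $k+1$ such points would form a face with $\sigma$ and put $\sigma$ in the main component. As $\rho\subseteq Q_s(\sigma)$, this bounds $i$, and hence also the number of points in $W_s(\rho)$, by a constant $N$. By maximality, $Q_s(\rho)$ contains no point of $\cP\setminus\rho$.

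Put $s_j=1+j/\lambda$, and choose $j\ge1$ with $s\in[s_{j-1},s_j]$. Then $\rho$ is a face at radius $s_j$, the set $Q'=Q_{s_{j-1}}(\rho)$ contains no point of $\cP\setminus\rho$, and $W'=W_{s_{j-1}}(\rho)$ contains at most $N$. For a given $\rho$, this has probability at most
\[
\bigl(1+\lambda\vol(W'\setminus Q')\bigr)^Ne^{-\lambda\vol(W')}.
\]
Replacing $s_{j-1}$ by $s_j$ changes these volumes by $O(1/\lambda)$. Put $u=\vol(W_{s_j}(\rho))-ms_j^d$. By~\eqref{eq:gap}, dilated by $s_j$, the probability is at most
\[
C(1+\lambda u)^Ne^{-\lambda ms_j^d-\lambda u}\le Ce^{-m\lambda-mj}e^{-\lambda u/2}.
\]
By Lemma~\ref{lem:clusters}, the integral of $e^{-\lambda u/2}$ over $\rho$ is $O(\lambda^{-d\zeta i})$. So the expected number of such pairs $(\rho,j)$ is at most
\[
C\sum_{j\ge1}e^{-mj}\sum_{i=1}^Nn\lambda^{k+i-d\zeta i}e^{-m\lambda}=O(\mu'\lambda^{1-d})=o(1).\qedhere
\]
\end{proof}

Theorem~\ref{thm:exact} follows. For the values of $n$ with $\mu'>\sqrt\lambda$, Lemma~\ref{lem:ripslower} shows that a.a.s.\ the graph has isolated vertices and is disconnected. For the other values we apply Lemma~\ref{lem:ripsupper}.

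\section{Proof of Corollary~\ref{cor:hitting}}\label{sec:corollary}

For the Rips complex, choose $r$ with $m\lambda\sim\log n$ and $\mu'=\sqrt\lambda$. By Lemma~\ref{lem:ripslower}, a.a.s.\ $r_c\ge r$ and $r_i\ge r$. By Lemma~\ref{lem:ripsupper}, a.a.s.\ at all larger radii the graph is disconnected exactly when it has an isolated vertex. Hence $r_c=r_i$.

For the \v Cech complex we follow the creation of new components, in the spirit of the critical faces of~\cite{Bobrowski}. Call a $(k+1)$-set $\sigma\subseteq\cP$ a \emph{seed} if the interior of its smallest enclosing ball contains no point of $\cP\setminus\sigma$. With probability $1$ there is no such point on the boundary either, and then $\sigma$ is an isolated vertex at radius $R_\sigma$.

Every component $\Gamma$ of $V_s$ contains a seed. Indeed, let $g(z)$ be the distance from $z$ to its $(k+1)$st nearest point of $\cP$. Let $z$ minimize $g$ on $\Gamma$, and let $\sigma$ consist of $k+1$ points nearest to $z$. Then $c_\sigma\in I(\sigma)\subseteq\Gamma$ and $g(c_\sigma)\le R_\sigma\le g(z)$, so equality holds. The smallest enclosing ball is unique, and hence $z=c_\sigma$ and $\sigma$ is a seed.

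Fix $x\in\real$, and choose $r$ with $\theta\lambda=\log n+(k-1)\log\log n+x$. Call a seed \emph{late} if $R_\sigma>1$. By~\eqref{eq:scaling}, the expected number of late seeds in a dilation-invariant class $\mathcal A$ is at most
\begin{equation}\label{eq:seeds}
C\nu(\mathcal A)\,n\lambda^k\int_1^\infty R^{dk-1}e^{-\theta\lambda R^d}\,dR\le C\nu(\mathcal A)e^{-x}
\end{equation}
for large $n$. Here and below, constants do not depend on $x$.

We first show that late seeds are likely to exist when $x$ is very negative. Let $X$ count the seeds with $1<R_\sigma\le1+1/\lambda$. The same computation gives $\ex X=\Theta(e^{-x})$. Pairs of such seeds with disjoint balls contribute at most $(\ex X)^2$ to $\ex X^2$. Consider any other pair $\sigma\ne\tau$, with $|c_\sigma-c_\tau|\in[(i-1)/\lambda,i/\lambda]$. The points of $\tau\setminus\sigma$ lie in a shell of volume $O(i/\lambda)$ around $c_\sigma$. By~\eqref{eq:linear}, these pairs contribute at most
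\[
Cn\lambda^{k-1}e^{-\theta\lambda}\sum_{i\ge1}i^{k+1}e^{-\gamma(i-1)}=O(\ex X).
\]
Chebyshev's inequality gives
\begin{equation}\label{eq:lowertail}
\pr(r_i\le r)\le\pr(X=0)\le Ce^{x}.
\end{equation}

For our choice of $r$, the quantity $\mu$ has a finite limit $\mu_0\le Ce^{-x}$. By~\eqref{eq:allregular} and~\eqref{eq:seeds}, with probability at least $1-C\nu_\eta e^{-x}-o(1)$, every non-main face at radius $1$ is regular and every late seed is clean. Assume this, together with the conclusion of Lemma~\ref{lem:small} for $\delta=\eta/8$. Let $\Gamma$ be a non-main component at a radius $s\ge1$, and let $\sigma$ be a seed in it. Either $\sigma$ is late, or it is already a face at radius $1$, where it lies outside the main component. In both cases $\sigma$ is clean. By Lemma~\ref{lem:clean}, applied after dilating by $1/s$, the component $\Gamma$ is an isolated vertex.

Letting $\eta\to0$, we find that a.a.s., at all radii $s\ge1$, the graph is disconnected exactly when it has an isolated vertex. With~\eqref{eq:lowertail} this gives $\pr(r_c\ne r_i)\le Ce^x+o(1)$. Since $x$ is arbitrary, a.a.s.\ $r_c=r_i$.

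Finally, if the graph is connected at radius $1$ and there is no late seed, then it is connected at all larger radii, because every component contains a seed. Theorem~\ref{thm:cech} and~\eqref{eq:seeds} thus give $\pr(r_c>r)\le Ce^{-x}+o(1)$. Together with~\eqref{eq:lowertail}, this proves the last assertion of the corollary.\qed

\end{document}
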